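\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title[Maximal restriction over convex sets]{Maximal restriction estimates over all convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mmd}{\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\begin{abstract}
We show that, for $f\in L^p(\R^2)$ with $1\le p<4/3$, almost every point of the circle is a Lebesgue point of $\widehat f$ with respect to all convex sets, and in particular with respect to rectangles of arbitrary orientation. This strengthens a theorem of Ramos, which covers discs and axis-parallel rectangles. We find all exponents for which the associated maximal restriction inequality with $L^r$ averages holds, endpoints included, and we prove a sharp version that is uniform over all convex curves. We also treat spheres in higher dimensions, in a smaller range of $p$.
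\end{abstract}
\maketitle

\section{Introduction}

The Fourier restriction problem for a plane curve $\Gamma$ with a measure $\sigma$ concerns the inequality
\begin{equation}\label{restrict}
\|\widehat f\|_{L^q(\Gamma,\sigma)}\le C\|f\|_{L^p(\R^2)},\qquad f\in\mathcal S(\R^2),
\end{equation}
where $\widehat f(x)=\int f(\xi)e^{-2\pi ix\cdot\xi}\,\mmd\xi$. By work of Fefferman and Stein \cite{Fefferman}, Zygmund \cite{Zygmund}, and Carleson and Sj\"olin \cite{CS}, it holds for arclength on the unit circle exactly when
\begin{equation}\label{range}
1\le p<\tfrac43\quad\text{and}\quad 3q\le p'.
\end{equation}
By a \emph{convex curve} we mean the boundary of an open convex set, or an arc of it. On such a curve $\sigma$ will be the affine arclength measure. On the graph of a convex function $\gamma$ this is $\gamma''(t)^{1/3}\mmd t$, with $\gamma''$ the almost everywhere defined second derivative, and on $\Sph^1$ it is the usual arclength. For $p<4/3$ and $3q=p'$, inequality \eqref{restrict} holds uniformly over all convex curves \cite{Sjolin,Fraccaroli}, and it defines a restriction operator $\mathcal R$ on $L^p(\R^2)$.

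M\"uller, Ricci and Wright \cite{MRW} asked whether $\mathcal Rf(x)$ can be read off from the values of $\widehat f$ near $x$. They proved the following statement for $p<8/7$, and Ramos reached the whole range.

\begin{theorem}[Ramos \cite{Ramos1}]\label{thmRamos}
If $f\in L^p(\R^2)$ and $1\le p<4/3$, then almost every $x\in\Sph^1$ is a Lebesgue point of $\widehat f$, with value $\mathcal Rf(x)$.
\end{theorem}

Ramos deduces this from a restriction estimate for the maximal function of $\widehat f$ over axis-parallel rectangles. He later allowed $L^r$ averages with $r\le2$ \cite{Ramos2}, and Fraccaroli \cite{Fraccaroli} extended the estimate of \cite{Ramos1} uniformly to all convex curves. Kova\v c \cite{Kovac}, and Bulj and Kova\v c \cite{BK}, derived maximal estimates from an arbitrary restriction estimate with $p<q$, for isotropic and for coordinatewise dilates of a fixed kernel.

In all these papers the averaging sets have fixed axes. There is a classical obstacle to letting them turn: rectangles of arbitrary orientation fail to differentiate even indicator functions \cite{BF}, and their maximal operator is unbounded on $L^q(\R^2)$ for every $q<\infty$. Our main result says that Fourier transforms escape this obstacle in the full restriction range. Below, $K$ always denotes a compact convex set with non-empty interior, and $1\le r<\infty$.

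\begin{theorem}\label{thmLeb}
Let $\Gamma$ be a convex curve, for instance $\Sph^1$. Let $f\in L^p(\R^2)$ with $1\le p<4/3$, and let $r\le p'/2$. Then, for $\sigma$-almost every $x\in\Gamma$,
\begin{equation}\label{leb}
\lim_{K\ni x,\ \diam K\to0}\ \frac1{|K|}\int_K|\widehat f(y)-\mathcal Rf(x)|^r\,\mmd y=0 .
\end{equation}
\end{theorem}

The values $1\le r\le 2$ are always admissible. If $r>p'/2$, then \eqref{leb} can fail at every point; see Proposition \ref{propSharp}. Theorem \ref{thmLeb} follows from sharp bounds for the affine invariant maximal function
\[
\K_rF(x)=\sup_{K\ni x}\Big(\frac1{|K|}\int_K|F|^r\Big)^{1/r}.
\]

\begin{theorem}\label{thmMax}
\begin{enumerate}
\item[(i)] Let $1<p\le2$ and $1\le q\le\infty$. The inequality
\[
\|\K_r\widehat f\|_{L^q(\Sph^1)}\le C\|f\|_{L^p(\R^2)}
\]
holds if and only if $p<4/3$, $3q\le p'$ and $2r\le p'$.
\item[(ii)] Let $1<p<4/3$ and $q=p'/3$. For every convex curve $\Gamma$,
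\begin{align}
\|\K_r\widehat f\|_{L^q(\Gamma,\sigma)}&\le C_{p,r}\|f\|_{L^p(\R^2)}\qquad\text{if } r<p'/2,\label{strong}\\
\|\K_{p'/2}\widehat f\|_{L^{q,\infty}(\Gamma,\sigma)}&\le C_{p}\|f\|_{L^p(\R^2)},\label{weak}
\end{align}
with constants independent of $\Gamma$. There is a convex curve for which $L^{q,\infty}$ cannot be replaced by $L^q$ in \eqref{weak}.
\end{enumerate}
\end{theorem}

The proof begins as in \cite{MRW,Ramos1,Ramos2}. We linearise, absorb the absolute value into an auxiliary factor by Ramos's device, square the adjoint as in \cite{CS}, and apply the Hausdorff--Young inequality. At that stage those papers use a bounded maximal operator in the plane, and none is available for us. What we use in its place is a product structure. Convex sets can be replaced by segments, one for each point of the curve. After squaring we average over parallelograms indexed by pairs $(t,s)$, and one side depends on $t$ only, the other on $s$ only. We freeze the longer side and project along it, which leaves one-dimensional maximal functions. The remaining work concerns segments that are almost tangent to the curve at the other point of the pair. The geometry is reminiscent of averages along one-variable vector fields \cite{Bateman}, but we need no result from that theory.

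For $d\ge3$, Ramos \cite{Ramos1}, building on Vitturi \cite{Vitturi}, showed that almost every point of $\Sph^{d-1}$ is an ordinary Lebesgue point of $\widehat f$ when $p\le4/3$. Our method gives the following counterpart for convex sets.

\begin{theorem}\label{thmHigh}
Let $d\ge3$, let $f\in L^p(\R^d)$ with $1\le p<\frac{2d}{2d-1}$, and let $r\le p'/d$. Then \eqref{leb} holds for almost every $x\in\Sph^{d-1}$.
\end{theorem}

The bound on $r$ is again optimal. For $r=1$ the statement is false when $p'<d$, and we do not know what happens for $d\le p'\le2d$. In particular it is false at the Tomas--Stein exponent when $d\ge4$. Bounds for $\K_1\widehat f$ are therefore not a formal consequence of restriction estimates with the same exponents.

\section{Main Argument}

Until the end of Lemma \ref{lemAtoms} we fix $r>2$ and put
\[
p'=2r,\qquad q=\frac{2r}3,\qquad \beta=1-\frac2r>0,
\]
so that $\frac1{r'}=\frac1r+\beta$ and $\frac1{q'}=\frac1{r'}-\frac1{2r}=\frac1{2r}+\beta$. Implicit constants, and the small exponents $c>0$, depend on $r$ only. We write $M$ for the uncentred Hardy--Littlewood maximal operator on the line, acting on functions or on finite measures. We shall often use Kolmogorov's inequality: for $\phi\ge0$ on a measure space $X$,
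\begin{equation}\label{kolm}
\sup_{\lambda>0}\lambda\,|\{\phi>\lambda\}|\le B\quad\Longrightarrow\quad\int_X\phi^{1/r}\lesssim|X|^{1/r'}B^{1/r}.
\end{equation}

Let $z(t)=(t,\gamma(t))$, where $\gamma\in C^2(\R)$, $\gamma''>0$ and $\gamma'(\R)=\R$. Fix a measurable field of vectors
\[
v_t=\alpha_t(1,\tau_t),\qquad\alpha_t\ne0,
\]
and a measurable function $g$ with $\int_0^1|g(t,u)|^{r'}\mmd u\le1$ for all $t$. The operator to be estimated is
\[
Th(\xi)=\int_\R h(t)\int_0^1g(t,u)\,e^{-2\pi i\xi\cdot(z(t)+uv_t)}\,\mmd u\,\mmd t .
\]
Its square involves the possibly degenerate parallelograms
\[
P_{ts}=z(t)+z(s)+[0,1]v_t+[0,1]v_s
\]
and, for integrable Borel functions $\Phi\ge0$ on $\R^2$, the averages
\[
A\Phi(t,s)=\int_0^1\!\!\int_0^1\Phi\big(z(t)+z(s)+uv_t+u'v_s\big)\,\mmd u\,\mmd u' .
\]

To compare the two sides of $P_{ts}$ we use the frame formed by the two tangents. For $\zeta\in\R^2$ put
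\[
n_t(\zeta)=\zeta_2-\gamma'(t)\zeta_1,\qquad N_{ts}(\zeta)=|n_t(\zeta)|+|n_s(\zeta)|,\qquad J=|\gamma'(t)-\gamma'(s)| .
\]
Writing $\wedge$ for the determinant, we have
\begin{equation}\label{algebra}
J|\zeta_1|=|n_t(\zeta)-n_s(\zeta)|,\qquad J|\zeta\wedge\zeta'|=|n_t(\zeta)n_s(\zeta')-n_s(\zeta)n_t(\zeta')| .
\end{equation}
Let $\Delta$ be the set of pairs $(t,s)$ with $t\ne s$ and $N_{ts}(v_s)\le N_{ts}(v_t)$. For sets $E,F\subset\R$ of finite measure define
\[
\Lambda_\Phi(E,F)=\iint_{\Delta\cap(E\times F)}A\Phi(t,s)^{1/r}\,\mmd t\,\mmd s .
\]

\begin{lemma}\label{lemDual}
If $|h_1|\le1_E$ and $|h_2|\le1_F$, then
\[
\|Th_1\,Th_2\|_r\le\sup_{\|\Phi\|_1\le1}\big(\Lambda_\Phi(E,F)+\Lambda_\Phi(F,E)\big).
\]
\end{lemma}

\begin{proof}
Let $G\in\mathcal S(\R^2)$ with $\|G\|_{r'}\le1$, and put $\Phi=|\widehat G|^r$. Then $\|\Phi\|_1\le1$ by the Hausdorff--Young inequality. Fubini's theorem and H\"older's inequality in $(u,u')$ give
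\[
\Big|\int Th_1\,Th_2\,G\Big|\le\iint_{E\times F}A\Phi(t,s)^{1/r}\,\mmd t\,\mmd s .
\]
The function $A\Phi$ is symmetric, and for $t\neq s$ at least one of $(t,s)$, $(s,t)$ lies in $\Delta$.
\end{proof}

The next lemma is the projection step. It makes no assumption on the direction of $v_s$.

\begin{lemma}\label{lemSweep}
Fix $t\in\R$, $W>0$ and a Borel set $D\subset\R^2$. For all $\lambda>0$,
\[
\big|\{s:\ |n_s(v_t)|\ge W,\ P_{ts}\subset D,\ A\Phi(t,s)>\lambda\}\big|\lesssim\frac1{\lambda W}\int_D\Phi .
\]
\end{lemma}

\begin{proof}
For $b\in\R$ let $\omega(b)=\int_\R(\Phi1_D)(y+uv_t)\,\mmd u$, where $y$ is any point with $y\wedge v_t=b$. Then $\int\omega=\int_D\Phi$. Put $b(s)=(z(t)+z(s))\wedge v_t$. If $P_{ts}\subset D$, then
\[
A\Phi(t,s)\le\int_0^1\omega\big(b(s)+u'\,v_s\wedge v_t\big)\,\mmd u'\le\max(\omega,M\omega)(b(s)).
\]
The derivative $b'(s)=n_s(v_t)$ is monotone in $s$. Hence $\{|b'|\ge W\}$ consists of at most two intervals, and on each of them $b$ expands distances by a factor at least $W$. The weak type $(1,1)$ inequality for $M$ finishes the proof.
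\end{proof}

For $E\subset\R$ and an interval $S$ of slopes, write
\[
E_S=\{t\in E:\gamma'(t)\in S\},\qquad Q_E(\ell)=\sup_{|S|=\ell}|E_S| .
\]
We first treat two transversal arcs.

\begin{lemma}\label{lemTrans}
Let $I,I'$ be intervals such that $L\le|x-x'|\le4L$ for all $x\in I$ and $x'\in I'$. If $\gamma'(E)\subset I$ and $\gamma'(F)\subset I'$, then
\[
\Lambda_\Phi(E,F)\lesssim\|\Phi\|_1^{1/r}L^{-1/r}|E|^{1/r'}|F|^{1/r}\sum_{k\ge0}Q_F(2^{-k}L)^\beta .
\]
\end{lemma}

\begin{proof}
Assume $\|\Phi\|_1=1$. For $(t,s)\in\Delta\cap(E\times F)$ put
\[
N=N_{ts}(v_t),\qquad w=\max\big(|n_s(v_t)|,|n_s(v_s)|\big)\le N .
\]
We discard the null set where $\gamma'(s)=\tau_t$. Then $w>0$, and there is a unique $\ell=2^{-k}L$, $k\ge0$, with
\begin{equation}\label{scale}
\ell/2<Lw/N\le\ell .
\end{equation}
For each $\ell$, cut $I'$ into intervals $S$ by a grid of step $\ell$. Let $G_{\ell,S}$ be the set of pairs that satisfy \eqref{scale} and have $\gamma'(s)\in S$.

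If $\ell\ge L/4$ there are $O(1)$ intervals $S$, and we put $E^S=E$. If $\ell<L/4$, then $|n_s(v_t)|\le N/4$ on $G_{\ell,S}$. By \eqref{algebra} this gives $|\alpha_t|\ge N/(8L)$, and so
\[
|\gamma'(s)-\tau_t|=|n_s(v_t)|/|\alpha_t|\le8\ell .
\]
In this case we put $E^S=\{t\in E:\dist(\tau_t,S)\le8\ell\}$. In both cases $G_{\ell,S}\subset E^S\times F_S$, and $\sum_S|E^S|\lesssim|E|$ for fixed $\ell$. We claim that
\begin{equation}\label{claim}
\iint_{G_{\ell,S}}(A\Phi)^{1/r}\lesssim L^{-1/r}|E^S|^{1/r'}|F_S|^{1/r'}.
\end{equation}
Since $|F_S|^{1/r'}\le Q_F(\ell)^\beta|F_S|^{1/r}$, the lemma follows from \eqref{claim} by H\"older's inequality in $S$ and summation in $\ell$.

To prove \eqref{claim}, let $(t,s)\in G_{\ell,S}$ and $y=z(t)+z(s)+\zeta\in P_{ts}$. By \eqref{algebra} and \eqref{scale},
\begin{equation}\label{zeta}
|n_s(\zeta)|\le2w,\qquad|\zeta_1|\le2N/L\le4w/\ell .
\end{equation}
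Let $\gamma_I$ be the $C^1$ function that equals $\gamma$ where $\gamma'\in\overline I$ and is affine on either side of that set. Define $\gamma_S$ in the same way. For any $y\in\R^2$, the derivative of
\[
x\longmapsto\gamma_I(x)+\gamma_S(y_1-x)-y_2
\]
has constant sign and modulus at least $L$. This function therefore has a unique zero $\pi(y)$, which depends continuously on $y$. For $y=z(t)+z(s)+\zeta$ as above, its value at $x=t$ is $\gamma_S(s+\zeta_1)-\gamma(s)-\zeta_2$, which has modulus at most $|n_s(\zeta)|+\ell|\zeta_1|$. Thus
\begin{equation}\label{leaf}
\pi(z(t)+z(s))=t,\qquad|\pi(y)-t|\le6w/L\quad\text{for }y\in P_{ts}.
\end{equation}
We now split $G_{\ell,S}$ in two.

\emph{Pairs with $|n_s(v_t)|\ge w/4$.} By \eqref{algebra}, $N$ is comparable to $|n_t(v_t)|+L|\alpha_t|$. Hence $w$ is comparable to
\[
W_t=\frac\ell L\big(|n_t(v_t)|+L|\alpha_t|\big),
\]
which does not depend on $s$. So $|n_s(v_t)|\gtrsim W_t$, and by \eqref{leaf} the parallelogram $P_{ts}$ lies in $D_t=\{y:|\pi(y)-t|\le CW_t/L\}$. Let $\mu$ be the image of $\Phi\,\mmd y$ under $\pi$. Then $\int_{D_t}\Phi\lesssim W_tL^{-1}M\mu(t)$. By Lemma \ref{lemSweep} and \eqref{kolm}, the integral in $s$ over the present pairs is
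\[
\lesssim|F_S|^{1/r'}\big(L^{-1}M\mu(t)\big)^{1/r}.
\]
As $\mu$ has mass one, a second use of \eqref{kolm}, now in $t\in E^S$, gives the bound in \eqref{claim}.

\emph{Pairs with $|n_s(v_t)|<w/4$.} Here $|n_s(v_s)|=w$, $|n_t(v_t)|\ge3N/4$ and $|n_t(v_s)|\le N$. By \eqref{algebra} and \eqref{scale},
\[
|P_{ts}|=|v_t\wedge v_s|\ge\frac{Nw}{2J}\ge\frac{w^2}{8\ell}.
\]
Fix $x_S\in S$ and let $R=\{\zeta:|\zeta_1|\le4/\ell,\ |\zeta_2-x_S\zeta_1|\le6\}$. By \eqref{zeta}, $P_{ts}$ is contained in $z(t)+z(s)+wR$, whose area is $96w^2/\ell$. Hence
\[
A\Phi(t,s)\lesssim M_R\Phi(z(t)+z(s)),
\]
where $M_R$ is the centred maximal operator over the dilates of $R$. This operator is of weak type $(1,1)$ with an absolute constant. The map $(t,s)\mapsto z(t)+z(s)$ is injective on these pairs by \eqref{leaf}, and its Jacobian is $J\ge L$. So the pairs with $A\Phi>\lambda$ have measure $\lesssim(L\lambda)^{-1}$, and \eqref{kolm} gives the bound in \eqref{claim} again.
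\end{proof}

Next we remove the transversality assumption by a Whitney decomposition, as in \cite{TVV}.

\begin{lemma}\label{lemWhole}
For every set $E\subset\R$ of finite measure,
\[
\Lambda_\Phi(E,E)\lesssim\|\Phi\|_1^{1/r}|E|^{1/r'}\sum_{\substack{\ell,L\in2^{\Z}\\ \ell\le L}}\Big(\frac{Q_E(L)}L\Big)^{1/r}Q_E(\ell)^\beta .
\]
\end{lemma}

\begin{proof}
Assume $\|\Phi\|_1=1$. For $(t,s)\in\Delta$ and $N=N_{ts}(v_t)$, \eqref{algebra} shows that
\begin{equation}\label{mid}
\Big|\frac{y_1}2-\frac{t+s}2\Big|\le\frac NJ\qquad\text{for }y\in P_{ts}.
\end{equation}
Call the pair \emph{short} if $N/J\le|t-s|/2$, and \emph{long} otherwise.

\emph{Short pairs.} The complement of the diagonal in the plane of slopes is partitioned by the squares $I\times I'$, where $I,I'$ are non-adjacent dyadic intervals of the same length $L$ whose parents are adjacent. These intervals satisfy the hypothesis of Lemma \ref{lemTrans}, and each $I$ has at most three partners $I'$. If $(t,s)\in E_I\times E_{I'}$ is short, then $y_1/2$ lies between $t$ and $s$ for all $y\in P_{ts}$. We may therefore replace $\Phi$ by its restriction $\Phi_{I,I'}$ to the strip where $\gamma'(y_1/2)$ lies in the convex hull of $I\cup I'$. For fixed $L$ these strips have bounded overlap, so
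\[
\sum_{|I|=|I'|=L}\|\Phi_{I,I'}\|_1^{1/r}|E_I|^{1/r'}|E_{I'}|^{1/r}\lesssim|E|^{1/r'}Q_E(L)^{1/r}
\]
by H\"older's inequality. Lemma \ref{lemTrans} now gives the required bound for the short pairs.

\emph{Long pairs.} Fix $t$ and $\ell\in2^\Z$, and consider those $s$ for which $(t,s)$ is long and
\[
\ell\le\min\big(J,|\gamma'(s)-\tau_t|\big)<2\ell .
\]
Their slopes are covered by four intervals $S$ of length $\ell$. Fix one of them. For the $s$ under consideration with slope in $S$, the quantity $|n_s(v_t)|=|\alpha_t||\gamma'(s)-\tau_t|$ lies in $[W,2W]$ for some $W>0$. Moreover
\[
N/J\le2|n_s(v_t)|/J+|\alpha_t|\le6W/\ell .
\]
Since the pair is long, \eqref{mid} gives $P_{ts}\subset\{y:|y_1/2-t|\le12W/\ell\}$. Let $\mu$ be the image of $\Phi\,\mmd y$ under $y\mapsto y_1/2$. By Lemma \ref{lemSweep} and \eqref{kolm}, the integral of $(A\Phi)^{1/r}$ over these $s\in E$ is
\[
\lesssim Q_E(\ell)^{1/r'}\big(\ell^{-1}M\mu(t)\big)^{1/r}.
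\]
Summing in $\ell$ and applying \eqref{kolm} in $t$, we bound the contribution of the long pairs by $|E|^{1/r'}\sum_\ell\ell^{-1/r}Q_E(\ell)^{1/r'}$. This is the part $\ell=L$ of the stated sum.
\end{proof}

Curvature enters only now. Call $a$ an \emph{atom of aperture $\theta>0$} if there are a number $m>0$ and a set $E$ such that
\[
|E|\le m,\qquad\gamma''\ge\theta/m\ \text{ on }E,\qquad|a|\le m^{-1/r'}\theta^{1/(2r)}1_E .
\]
A change of variables shows that
\begin{equation}\label{Q}
Q_E(\ell)\le m\min(1,\ell/\theta).
\end{equation}
The passage from (b) to (c) in the next lemma is a standard device; see for instance \cite{Stovall}.

\begin{lemma}\label{lemAtoms}
\begin{enumerate}
\item[(a)] Every atom satisfies $\|Ta\|_{2r}\lesssim1$. If $Q_E(\theta)\le\varepsilon m$, then $\|Ta\|_{2r}\lesssim\varepsilon^c$.
\item[(b)] If $a_1,a_2$ are atoms of apertures $\theta_1\ge\theta_2$, then $\|Ta_1\,Ta_2\|_r\lesssim(\theta_2/\theta_1)^c$.
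\item[(c)] Let $\theta>0$, and let $a_k$ be an atom of aperture $2^k\theta$ for each $k$ in a finite set of integers. Then
\[
\Big\|\sum_k b_kTa_k\Big\|_{2r}\lesssim\Big(\sum_k|b_k|^{2r}\Big)^{1/(2r)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first assertion is the case $\varepsilon=1$ of the second. Put $x=L/\theta$. Besides \eqref{Q} we have $Q_E(L)\le\varepsilon m(1+x)$. Fix $0<\kappa<\min(1,r\beta)$, and take the geometric mean of these two bounds with weight $\kappa$ on the second. This gives
\[
\Big(\frac{Q_E(L)}L\Big)^{1/r}\sum_{\ell\le L}Q_E(\ell)^\beta\lesssim\varepsilon^{\kappa/r}m^{1/r'}\theta^{-1/r}\cdot
\begin{cases}x^{\beta-\kappa/r},&x\le1,\\ x^{(\kappa-1)/r}\log(2x),&x>1.\end{cases}
\]
The last factor is summable over $L\in2^\Z$. Lemmata \ref{lemDual} and \ref{lemWhole} yield $\|Ta\|_{2r}^2\lesssim\varepsilon^{\kappa/r}$.

(b) Let $E_i,m_i$ belong to $a_i$. Put $\eta=\theta_2/\theta_1$, and let $0<\varepsilon\le1$. Partition the line of slopes into intervals $S$ of length $\theta_2$. Call $S$ \emph{heavy} if $|(E_2)_S|>\varepsilon m_2$. There are at most $1/\varepsilon$ heavy intervals. The part $E$ of $E_2$ with slopes outside them has $Q_E(\theta_2)\le2\varepsilon m_2$. By (a) and H\"older's inequality, the corresponding part of $a_2$ contributes $O(\varepsilon^c)$.

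Now fix a heavy $S$, and let $a_2^S$ be the part of $a_2$ with slopes in $S$. Put $L_0=\eta^{1/4}\theta_1\ge\theta_2$. By \eqref{Q}, the part of $E_1$ with slopes within $L_0$ of $S$ has measure at most $3\eta^{1/4}m_1$. By (a), it contributes $O(\eta^{c/4})$ to $\|Ta_1\,Ta_2^S\|_r$. Split the rest of $a_1$ into pieces whose slopes lie on one side of $S$, at a distance in $[L,2L)$ from it, where $L=2^jL_0$ and $j\ge0$. By \eqref{Q},
\[
\sum_{k\ge0}Q_{E_i}(2^{-k}L)^\beta\lesssim m_i^\beta\log(2L/\theta_2),\qquad i=1,2 .
\]
By Lemmata \ref{lemDual} and \ref{lemTrans}, each such piece therefore contributes at most a constant times
\[
(\theta_1\theta_2)^{1/(2r)}L^{-1/r}\log(2L/\theta_2)\lesssim\eta^{1/(4r)}2^{-j/r}\big(j+\log(2/\eta)\big).
\]
Summing over $j$ and over the heavy $S$, we get $\|Ta_1Ta_2\|_r\lesssim\varepsilon^c+\varepsilon^{-1}\eta^{c'}$ for some $c'>0$. Take $\varepsilon=\eta^{c'/2}$.

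(c) Fix an integer $n\ge2r$ and write $u_k=|Ta_k|$. Since $2r/n\le1$,
\[
\int\Big(\sum_k|b_k|u_k\Big)^{2r}\le n!\sum_{k_1\le\dots\le k_n}\ \prod_{i=1}^n|b_{k_i}|^{2r/n}\int\prod_{i=1}^nu_{k_i}^{2r/n}.
\]
By H\"older's inequality, (a) and (b), the last integral is at most
\[
\|u_{k_1}u_{k_n}\|_r^{2r/n}\prod_{1<i<n}\|u_{k_i}\|_{2r}^{2r/n}\lesssim2^{-c(k_n-k_1)}.
\]
Also $\prod_i|b_{k_i}|^{2r/n}\le\sum_i|b_{k_i}|^{2r}$. If one entry is prescribed and $k_n-k_1=j$, there are at most $(2j+1)^n$ tuples. Summing in $j$ proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMax}]
The negative assertions are proved in Section \ref{secSharp}. Here we prove the estimates. Enlarging $K$ slightly shows that $\K_rF$ is lower semicontinuous. If $f_n\to f$ in $L^p$, then $\widehat{f_n}\to\widehat f$ in $L^{p'}$, so $\K_r\widehat f\le\liminf\K_r\widehat{f_n}$ everywhere when $r\le p'$. We may therefore assume that $f\in\mathcal S(\R^2)$. Let $1<p<4/3$, $r=p'/2$ and $q=p'/3$.

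\emph{Linearisation.} For continuous $F$ on $\R^d$ and $x\in K$, polar coordinates centred at $x$ give
\begin{equation}\label{segments}
\frac1{|K|}\int_K|F|^r\le d\,\sup_{v\in\R^d}\int_0^1|F(x+uv)|^r\,\mmd u .
\end{equation}
The supremum may be taken over a countable dense set of vectors with non-zero first coordinate. Let $\gamma$ be as at the start of this section. We can then choose a measurable field $v_t$ such that
\[
\K_r\widehat f(z(t))\le4\Big(\int_0^1|\widehat f(z(t)+uv_t)|^r\mmd u\Big)^{1/r}=4\int_0^1\widehat f(z(t)+uv_t)\,g(t,u)\,\mmd u ,
\]
where $g(t,\cdot)$ is the norming function in $L^{r'}[0,1]$. For integrable $h\ge0$ it follows that
\begin{equation}\label{lin}
\int\K_r\widehat f(z(t))\,h(t)\,\mmd t\le4\int f\,Th\le4\|f\|_p\|Th\|_{2r}.
\end{equation}

\emph{The circle.} It is covered by four rotated arcs of a graph as above with $\gamma''\ge1$. Let $h\ge0$ be an integrable simple function, with decreasing rearrangement $h^*$. The sets $E_k=\{h^*(2^k)<h\le h^*(2^{k-1})\}$ have measure at most $2^k$, and they partition $\{h>0\}$ up to a null set. Taking $m=\theta=2^k$, we see that $h1_{E_k}$ is $b_k=2^{k/q'}h^*(2^{k-1})$ times an atom of aperture $2^k$. Since $q'<2r$, Lemma \ref{lemAtoms}(c) gives
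\[
\|Th\|_{2r}\lesssim\Big(\sum_kb_k^{q'}\Big)^{1/q'}\lesssim\|h\|_{q'}.
\]
With \eqref{lin}, this proves the inequality in (i) for $3q=2r=p'$. Smaller $q$ and $r$ follow by H\"older's inequality.

\emph{The uniform weak type bound.} Let $\gamma$ again be as at the start of this section, and regard $\sigma$ as the measure $\gamma''(t)^{1/3}\mmd t$ on $\R$. For a bounded set $E$ put $h=(\gamma'')^{1/3}1_E$ and
\[
E_j=\{t\in E:2^{3j/2}\le\gamma''(t)<2^{3(j+1)/2}\},\qquad j\in\Z .
\]
For $k\ge0$ let $\sigma_k=2^{-k}\sigma(E)$, and let $\mathcal J_k$ be the set of $j$ with $\sigma_k/2<\sigma(E_j)\le\sigma_k$. It has at most $2^{k+1}$ elements. For $j\in\mathcal J_k$ take $m=2^{-j/2}\sigma_k$ and $\theta=2^j\sigma_k$. Then $|E_j|\le m$, $\gamma''\ge\theta/m$ on $E_j$, and
\[
m^{-1/r'}\theta^{1/(2r)}=2^{j/2}\sigma_k^{-1/q'}.
\]
So $h1_{E_j}$ is $\sqrt2\,\sigma_k^{1/q'}$ times an atom of aperture $2^j\sigma_k$. Applying Lemma \ref{lemAtoms}(c) for each $k$, we get
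\[
\|Th\|_{2r}\lesssim\sum_{k\ge0}2^{k/(2r)}\sigma_k^{1/q'}=\sigma(E)^{1/q'}\sum_{k\ge0}2^{-k\beta}\lesssim\sigma(E)^{1/q'}.
\]
Inserting bounded subsets of $\{t:\K_r\widehat f(z(t))>\lambda\}$ into \eqref{lin} proves \eqref{weak} for these graphs.

Any convex curve is covered by four rotated graphs of convex Lipschitz functions, which we may extend to convex Lipschitz functions on $\R$. Given such a $\gamma$, put $\gamma_n(t)=\gamma*\varphi_n(t)+t^2/n$, where $\varphi_n\ge0$ is a standard mollifier. The case just treated applies to $\gamma_n$. We have $\gamma_n\to\gamma$ pointwise and $\liminf\gamma_n''\ge\gamma''$ almost everywhere. As the set $\{\K_r\widehat f>\lambda\}$ is open, Fatou's lemma gives \eqref{weak} for $\gamma$.

\emph{The uniform strong type bound.} Now let $r<p'/2$. Choose $1<p_0<p<p_1<4/3$ with $r\le p_1'/2$. By \eqref{weak}, the sublinear operator $f\mapsto\K_r\widehat f$ is of weak type $(p_i,p_i'/3)$, and $p_i<p_i'/3$. The Marcinkiewicz interpolation theorem gives \eqref{strong}.
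\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLeb}]
If $p=1$, then $\widehat f$ is continuous. Let $p>1$ and $\varphi\in\mathcal S(\R^2)$. Since $\widehat\varphi$ is continuous, for $\sigma$-almost every $x$ we have
\[
\limsup_{K\ni x,\ \diam K\to0}\Big(\frac1{|K|}\int_K|\widehat f-\mathcal Rf(x)|^r\Big)^{1/r}\le\K_r(\widehat f-\widehat\varphi)(x)+|\mathcal R(f-\varphi)(x)| .
\]
By \eqref{weak} and \eqref{restrict}, the right-hand side tends to zero in $\sigma$-measure as $\varphi\to f$ in $L^p$. Hence the left-hand side vanishes $\sigma$-almost everywhere.
\end{proof}

\section{The high-dimensional result}

In this section $\sigma$ is the surface measure on $\Sph^{d-1}$, and constants may also depend on $d$. Theorem \ref{thmHigh} follows from the next estimate by the approximation argument just given. We do not claim that its exponent $q$ is optimal.

\begin{theorem}\label{thmHighMax}
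Let $d\ge3$, $1<p<\frac{2d}{2d-1}$, $r=p'/d$ and $q=p'/(d+1)$. Then
\[
\|\K_r\widehat f\|_{L^{q,\infty}(\Sph^{d-1})}\le C_{p,d}\|f\|_{L^p(\R^d)} .
\]
\end{theorem}

\begin{proof}
We have $r>2$, and we keep the notation $\beta=1-2/r$. Linearise by \eqref{segments}, using a measurable field $v(x)\neq0$ with countably many values. Then argue as in Lemma \ref{lemDual}, with the $d$-th power in place of the square. This reduces the theorem to the inequality
\begin{equation}\label{highgoal}
\int_{E^d}(A\Phi)^{1/r}\,\mmd\sigma(x_1)\cdots\mmd\sigma(x_d)\lesssim\sigma(E)^{d/q'}
\end{equation}
for $E\subset\Sph^{d-1}$ and $\Phi\ge0$ with $\|\Phi\|_1\le1$. Here, with $v_j=v(x_j)$,
\[
A\Phi(x_1,\dots,x_d)=\int_{[0,1]^d}\Phi\Big(\sum_{j=1}^d(x_j+u_jv_j)\Big)\,\mmd u .
\]

Any $d$ vectors can be relabelled so that $|v_j|\le|v_1|$ for $j<d$ and
\begin{equation}\label{pivot}
v_d=\sum_{j<d}c_jv_j+w,\qquad|c_j|\le1,\quad|w|\le|v_1|,\quad w\perp v_1,\dots,v_{d-1},
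\end{equation}
with $w=0$ if they are linearly dependent. In the dependent case, give the index $d$ to a largest coefficient of a linear relation. In the independent case, let $\delta_j$ be the distance from $v_j$ to the span of the others, and arrange that $\delta_d$ is the smallest. Then $|c_j|\delta_j\le|w|=\delta_d\le\delta_j\le|v_j|$ for $j<d$. By symmetry it suffices to integrate in \eqref{highgoal} over the tuples that are already in this order.

Fix $x_1,\dots,x_{d-1}$. Put $X=x_1+\dots+x_{d-1}$ and $\rho=|v_1|$, and choose a unit vector $e$ orthogonal to $v_1,\dots,v_{d-1}$. For every admissible $x_d$ the vector $w$ is a multiple of $e$, and $A\Phi$ only involves the values of $\Phi$ in the shell
\[
D=\big\{y:\big||y-X|-1\big|\le2d\rho\big\}.
\]
Define
\[
\Psi(y)=\int_{[-2,2]^{d-1}}(\Phi1_D)\Big(y+\sum_{j<d}u_jv_j\Big)\mmd u,\qquad M_e\Psi(y)=\sup_{b\in\R}\int_0^1\Psi(y+ube)\,\mmd u .
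\]
Then $\|\Psi\|_1\lesssim\int_D\Phi$, and $M_e$ is of weak type $(1,1)$. By \eqref{pivot},
\[
A\Phi(x_1,\dots,x_d)\le M_e\Psi(X+x_d+uv_1)\qquad\text{for every }u\in[0,1].
\]
The map $(x_d,u)\mapsto x_d+uv_1$ on $\Sph^{d-1}\times[0,1]$ is at most two-to-one and has Jacobian $|x_d\cdot v_1|$. For dyadic $\ell\le1$, let $Z_\ell$ be the set of admissible $x_d$ with $\ell\rho/2<|x_d\cdot v_1|\le\ell\rho$. It follows that
\[
\sigma\{x_d\in Z_\ell:A\Phi>\lambda\}\lesssim\frac{B}{\ell\lambda},\qquad\text{where }B=\frac1\rho\int_D\Phi .
\]
Since $\sigma(Z_\ell)\lesssim\ell$, \eqref{kolm} bounds the integral of $(A\Phi)^{1/r}$ over the admissible $x_d\in E$ by a constant times
\[
\sum_\ell\min(\ell,\sigma(E))^{1/r'}\ell^{-1/r}B^{1/r}\lesssim\sigma(E)^\beta B^{1/r}.
\]

It remains to integrate $B$ in $x_1,\dots,x_{d-1}$. For $Y\neq0$ and $\delta>0$ we have
\[
\sigma\big\{x:\big||Y-x|-1\big|\le\delta\big\}\lesssim\delta/|Y| .
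\]
Indeed, if $\delta\le1$ the set lies in the slab $\big||Y|^2-2Y\cdot x\big|\le3\delta$, and $d\ge3$. If $\delta>1$ it is empty unless $|Y|\le3\delta$. Now $\rho$ depends on $x_1$ only. So for fixed $y$ the integral of $\rho^{-1}1_D(y)$ in $x_2$ is $O(|Y|^{-1})$, where $Y=y-(X-x_2)$. The integral of $|Y|^{-1}$ in $x_1$ is $O(1)$, again because $d\ge3$. Thus $\int B\lesssim1$. By H\"older's inequality, the left-hand side of \eqref{highgoal} is $\lesssim\sigma(E)^{\beta+(d-1)/r'}$, and
\[
\beta+\frac{d-1}{r'}=d-\frac{d+1}r=\frac d{q'} .\qedhere
\]
\end{proof}

\section{The counterexamples}\label{secSharp}

For Schwartz functions $|\widehat f|\le\K_r\widehat f$, so the conditions \eqref{range} are necessary in Theorem \ref{thmMax}(i). The other negative assertions of the introduction follow from the next proposition.

\begin{prop}\label{propSharp}
\begin{enumerate}
\item[(a)] Let $d\ge2$, $1<p\le2$ and $r>p'/d$. There is $f\in L^p(\R^d)$ such that, for every $x\in\R^d$,
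\[
\limsup_{K\ni x,\ \diam K\to0}\frac1{|K|}\int_K|\widehat f|^r=\infty .
\]
\item[(b)] There is a convex curve on which $\|\K_{p'/2}\widehat f\|_{L^{p'/3}(\sigma)}\le C\|f\|_p$ fails for every $1<p<4/3$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a Schwartz function $\psi\ge0$ with $\psi\ge1$ on the unit ball. Any translate of $\psi(\cdot/\delta)$ is the Fourier transform of a function with $L^p$ norm $C\delta^{d/p'}$.

(a) Choose $\alpha$ with $1/r<\alpha<d/p'$ and a dense sequence $(y_k)$ in $\R^d$. The formula
\[
\widehat f(y)=\sum_{j,k\ge1}2^{-k}2^{j\alpha}\psi\big(2^j(y-y_k)\big)
\]
defines $f\in L^p$. Given $x$ and $0<\varepsilon<1$, fix $k$ with $|x-y_k|<\varepsilon$. Let $K_j$ be the convex hull of $x$ and the closed ball $B(y_k,2^{-j})$. Then $\diam K_j\le\varepsilon+2^{1-j}$ and $|K_j|\lesssim2^{-j(d-1)}$. The average of $|\widehat f|^r$ over $K_j$ is therefore $\gtrsim2^{-kr}2^{j(\alpha r-1)}$, which tends to infinity with $j$.

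(b) Take the graph over $0<t<1/2$ of the function with $\gamma(0)=0$ and $\gamma'(t)=1/\log(1/t)$. Then $\gamma''(t)=t^{-1}\log^{-2}(1/t)$ and $|z(t)|\lesssim t$. Let $r=p'/2$, $q=p'/3$ and $\widehat f=\psi(\cdot/\delta)$, so that $\|f\|_p^q=C\delta^{2/3}$. Averaging over the convex hull of $z(t)$ and $B(0,\delta)$ gives $\K_r\widehat f(z(t))\gtrsim(\delta/t)^{1/r}$ for $t>\delta$. Since $q/r=2/3$,
\[
\int(\K_r\widehat f)^q\,\mmd\sigma\gtrsim\delta^{2/3}\int_\delta^{1/2}\frac{\mmd t}{t\log^{2/3}(1/t)} .
\]
The last integral tends to infinity as $\delta\to0$.
\end{proof}

\end{document}
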